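\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.5in, 8.4in}, hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Len}{\mathcal{L}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}

\title[Inscribed polygons and Jordan curves on $\sphere^2$]{Inscribed polygons and the curve shortening flow\\ of Jordan curves on $\sphere^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lauer's theorem that every Jordan curve on $\sphere^2$ is the initial curve of a smooth curve shortening flow, and that this flow is unique when the curve has measure zero.

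The main step is a bound on the length at time $t$ that does not involve the initial length. We maximize, over all inscribed polygons, the perimeter minus a fixed cost for each vertex, and we lower the cost to zero as the curve flows. The second derivative test at a best polygon shows that this maximum stays bounded. No foliations, intersection counts or Harnack inequalities are needed.
\end{abstract}

\section{Introduction}

A parabolic equation can often be solved from data too rough for the equation itself to make sense. For curve shortening flow it is natural to ask for a solution starting from an arbitrary Jordan curve, which may have infinite length and even positive area. Lauer found such solutions in the plane~\cite{L1} and then on the round sphere~\cite{L2}. In this paper we give a simpler proof of the main theorem of~\cite{L2}.

\begin{thm}[Lauer]\label{main}
For every Jordan curve $J:\sphere^1\to\sphere^2$ there is a maximal smooth solution $\gamma:\sphere^1\times(0,T)\to\sphere^2$ of curve shortening flow such that $\gamma_t\to J$ in the space of continuous curves as $t\to0^+$.

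If $J$ has Lebesgue measure zero, then
\begin{enumerate}
\item any two such solutions differ by a reparametrization, and
\item $T=\infty$ exactly when $J$ divides $\sphere^2$ into two regions of equal area.
\end{enumerate}
\end{thm}

Here $\sphere^1=\reals/\mathbb{Z}$, $\sphere^2$ is the unit sphere in $\reals^3$, and $|p-q|$ is the distance in $\reals^3$. A \emph{solution} is a smooth family of immersions $\gamma_t=\gamma(\cdot,t):\sphere^1\to\sphere^2$ whose velocity is the geodesic curvature vector $\kappa\vec n$. Writing $s$ for arclength, the equation is
\begin{equation}\label{csf}
\partial_t\gamma=\kappa\vec n=\gamma_{ss}+\gamma .
\end{equation}
A solution is \emph{maximal} if it cannot be continued to later times. As in~\cite[\S12]{L2}, continuous curves are taken up to reparametrization, so convergence means convergence in the Fr\'echet distance
$$
d(\alpha,\beta)=\inf_h\,\max_u\,|\alpha(u)-\beta(h(u))|,
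$$
where $h$ ranges over the homeomorphisms of $\sphere^1$. We write $\Len$ for length and $\mu$ for area, and we often identify a curve with its image.

The flow of smooth embedded curves is described by the work of Gage and Hamilton~\cite{GH}, Grayson~\cite{Gray} and Gage~\cite{Gage}. Angenent~\cite{An1,An2} and Ecker and Huisken~\cite{EH} treated less regular data, including curves that are locally Lipschitz graphs. Beyond that class, the obstacle is that the lengths of smooth approximations may be unbounded. Lauer bounds their lengths at positive times in terms of a coarse intersection number, the $r$-multiplicity. To do so he builds foliations adapted to the curve, straightens their leaves with barriers, and separates the leaves with the Harnack inequality. The barriers are grim reapers in the plane and solutions of a Dirichlet problem on the sphere. Dobbins~\cite{D} and Ma~\cite{Ma} used Lauer's theorems to study continuous dependence on the initial curve. Sobnack and Topping~\cite{ST1,ST2} obtained regularity estimates in terms of area for certain non-compact planar curves. We know of no proof of Theorem~\ref{main} other than the original one.

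Our length estimate uses the \emph{truncated length} $\Len_r(\gamma)$. This is the supremum, over all polygons inscribed in $\gamma$, of the perimeter minus $r$ times the number of vertices (Section~\ref{trunc_sec}). It is the analogue for closed curves of the truncated variation of a path, studied by \L{}ochowski~\cite{Lo}.

\begin{thm}\label{length}
Let $0<t_0\leq\frac12$ and let $\gamma:\sphere^1\times[0,t_0]\to\sphere^2$ be a solution. Then
$$
\Len(\gamma_{t_0})\leq e^{t_0+4\sqrt{t_0}}\,\Len_{t_0}(\gamma_0).
$$
\end{thm}

The curves need not be embedded. For $r>0$ the truncated length is controlled by the modulus of continuity alone, and this gives the bound we need.

\begin{cor}\label{approx}
Let $\gamma^n$ be solutions on $[0,t_0]$, with $t_0>0$, whose initial curves converge uniformly. Then $\sup_n\Len(\gamma^n_{t_0})<\infty$.
\end{cor}

\subsection{Outline of the proof}

To prove Theorem~\ref{length} we follow $\Len_r(\gamma_t)$ while the cost $r=t_0-t$ decreases to zero, so that this quantity runs from $\Len_{t_0}(\gamma_0)$ to $\Len(\gamma_{t_0})$. Lowering the cost increases it at rate $1$ for each vertex of a best polygon. On the other hand, a best polygon must turn at every vertex, since otherwise the vertex would not be worth its cost. The second derivative test then shows that the curvature at a vertex with edges of mean length $m$ shortens the polygon at rate at least $r/m^2$. This pays for every vertex with $m\leq\sqrt r$. The number of other vertices is at most the perimeter divided by $\sqrt r$, and $1/\sqrt r$ is integrable in time. The details are in Sections~\ref{trunc_sec} and~\ref{length_sec}. Applying the maximum principle to chords is an idea of Huisken~\cite{Hu}, developed further in~\cite{AB,BLZ}. Here it is applied to a variable number of chords at once.

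In Section~\ref{conv_sec} we show that a smooth curve close to $J$ stays close to $J$ in the Fr\'echet distance for a definite time. The required reparametrization is obtained by solving the heat equation along the flow, as in DeTurck's trick~\cite{DT}.

The last two sections follow the plan of~\cite{L1,L2}. The length bound controls $\int\kappa^2\ds$ at many times, which produces a smooth limit of approximating flows (Section~\ref{smooth_sec}). Uniqueness follows by comparing the areas of approximations from the two sides of $J$ (Section~\ref{unique_sec}). The proof uses no result of~\cite{L1,L2}. All the facts about the flow that we quote concern smooth curves, and they are listed in Section~\ref{back_sec}.

\section{The flow of smooth curves}\label{back_sec}

\begin{thm}[Grayson~\cite{Gray}]\label{grayson}
A smooth embedded closed curve on $\sphere^2$ is the initial curve of a unique maximal solution, defined on $[0,T)$ with $0<T\leq\infty$. The solution remains embedded, and if $T<\infty$ it shrinks to a point as $t\to T$.
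\end{thm}

We also use three standard consequences of parabolic theory; see~\cite{GH,Gray,An1,An2}.
\begin{itemize}
\item[(F1)] Two solutions that are disjoint at one time are disjoint at all later times.
\item[(F2)] If $|\kappa|\leq K$ on $[a,b]$, then $|\partial_s^k\kappa|\leq C(k,K,\theta)$ on $[a+\theta,b]$ for all $k$ and $\theta>0$.
\item[(F3)] If $\gamma$ is a solution on $[a,b]$ and $\gamma^n_a\to\gamma_a$ smoothly, then for large $n$ the solution starting from $\gamma^n_a$ exists on $[a,b]$, and $\gamma^n\to\gamma$ smoothly there.
\end{itemize}

The length element and the curvature evolve by
\begin{equation}\label{evol}
\partial_t(\mathrm{d}s)=-\kappa^2\ds,\qquad \partial_t\kappa=\kappa_{ss}+\kappa^3+\kappa .
\end{equation}
In particular the length decreases at rate $\int\kappa^2\ds$. If $A(t)$ is the area on one side of an embedded solution and $\vec n$ points into that side, then the Gauss--Bonnet Theorem gives $A'=-\int\kappa\ds=A-2\pi$, as in~\cite{Gage}. Hence
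\begin{equation}\label{area}
A(t)-2\pi=(A(0)-2\pi)e^t .
\end{equation}

\section{Truncated length}\label{trunc_sec}

In this section we define the truncated length and examine the polygons that realize it.

\begin{defn}[Truncated length]
A \emph{polygon} $P$ is a list of parameters $u_1\leq\dots\leq u_N\leq u_{N+1}=u_1+1$. We allow the empty list, $N=0$. For a continuous closed curve $\gamma$ on $\sphere^2$ and $r>0$ put
$$
\Len_r(\gamma,P)=\sum_{i=1}^N\bigl(|\gamma(u_{i+1})-\gamma(u_i)|-r\bigr),
\qquad
\Len_r(\gamma)=\sup_P\Len_r(\gamma,P).
$$
\end{defn}

The empty polygon shows that $\Len_r(\gamma)\geq0$.

\begin{lemma}\label{finite}
If $|\gamma(u)-\gamma(v)|\leq r$ whenever $|u-v|\leq\delta$, then $\Len_r(\gamma)\leq2/\delta$.
\end{lemma}

\begin{proof}
A term of the sum is positive only if $u_{i+1}-u_i>\delta$. There are at most $1/\delta$ such terms, and each is at most $2$.
\end{proof}

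Now let $\gamma$ be a smooth immersion with $\Len_r(\gamma)>0$. A polygon with $\Len_r(\gamma,P)>0$ has $2\leq N\leq\Len(\gamma)/r$, so by compactness the supremum is attained. We call a polygon that attains it a \emph{best polygon}. With indices taken modulo $N$, write
$$
p_i=\gamma(u_i),\qquad \ell_i=|p_{i+1}-p_i|,\qquad
m_i=\frac{\ell_{i-1}+\ell_i}{2},\qquad e_i=\frac{p_{i+1}-p_i}{\ell_i}.
$$

\begin{lemma}\label{vertex}
In a best polygon every $\ell_i$ is positive, and
$$
\gamma_{ss}(u_i)\cdot(e_{i-1}-e_i)\leq-\frac{r}{m_i^2}.
$$
\end{lemma}

\begin{proof}
Deleting the vertex $p_i$ cannot increase $\Len_r(\gamma,P)$, so
\begin{equation}\label{delete}
r\leq\ell_{i-1}+\ell_i-|p_{i+1}-p_{i-1}|.
\end{equation}
The right-hand side would vanish if $\ell_i=0$. Thus all edges have positive length, and each parameter can be moved in both directions.

Moving $u_i$ cannot increase $\Len_r(\gamma,P)$ either, so the function $|\gamma-p_{i-1}|+|p_{i+1}-\gamma|$ has a local maximum at $u_i$. Let $\tau=\gamma_s(u_i)$ be the unit tangent. The first derivative vanishes, which means that $\tau\cdot e_{i-1}$ and $\tau\cdot e_i$ have a common value $c\in[-1,1]$. The second derivative is non-positive, which means that
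\begin{equation}\label{second}
\gamma_{ss}(u_i)\cdot(e_{i-1}-e_i)\leq-(1-c^2)\,\frac{\ell_{i-1}+\ell_i}{\ell_{i-1}\ell_i}.
\end{equation}
Since $|p_{i+1}-p_{i-1}|\geq|\tau\cdot(p_{i+1}-p_{i-1})|=|c|(\ell_{i-1}+\ell_i)$, inequality~\eqref{delete} gives
$$
r\leq(1-|c|)(\ell_{i-1}+\ell_i)\leq(1-c^2)(\ell_{i-1}+\ell_i).
$$
Substitute this into~\eqref{second} and use $\ell_{i-1}\ell_i\leq m_i^2$.
\end{proof}

\section{Proof of the length estimate}\label{length_sec}

\begin{proof}[Proof of Theorem~\ref{length}]
For $0\leq t<t_0$ set $r=r(t)=t_0-t$ and $V(t)=\Len_{r(t)}(\gamma_t)$. On an interval $[0,t_1]$ with $t_1<t_0$, only polygons with at most $\Len(\gamma_0)/r(t_1)$ vertices are needed in the supremum. So $V$ is there a supremum of uniformly Lipschitz functions, and is Lipschitz. We claim that
\begin{equation}\label{ode}
V'\leq\Bigl(1+\frac{2}{\sqrt r}\Bigr)V
\end{equation}
at every $t\in(0,t_0)$ where $V$ is differentiable.

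If $V(t)=0$ then $V$ has a minimum at $t$, and the claim holds. Otherwise let $P$ be a best polygon at time $t$. The function $t'\mapsto\Len_{r(t')}(\gamma_{t'},P)$ touches $V$ from below at $t$, and it is differentiable there because the edges have positive length. The two functions therefore have the same derivative at $t$. Since $r'=-1$,
$$
V'=\sum_i e_i\cdot(\partial_tp_{i+1}-\partial_tp_i)+N=\sum_i\partial_tp_i\cdot(e_{i-1}-e_i)+N.
$$
By~\eqref{csf} we have $\partial_tp_i=\gamma_{ss}(u_i)+p_i$, and
\begin{equation}\label{ambient}
\sum_ip_i\cdot(e_{i-1}-e_i)=\sum_i\ell_i=\sum_im_i .
\end{equation}
Lemma~\ref{vertex} now gives
$$
V'\leq\sum_i\Bigl(m_i+1-\frac{r}{m_i^2}\Bigr).
$$
The inequality of arithmetic and geometric means gives $r/m^2+2m/\sqrt r\geq3$ for $m>0$. Also $r+2\sqrt r\leq2$, because $r\leq\frac12$. Hence
$$
m+1-\frac{r}{m^2}\leq\Bigl(1+\frac{2}{\sqrt r}\Bigr)m-2\leq\Bigl(1+\frac{2}{\sqrt r}\Bigr)(m-r).
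$$
As $\sum_i(m_i-r)=V$, this proves~\eqref{ode}.

The integral of $1+2/\sqrt{r(t)}$ over $[0,t_0]$ is $t_0+4\sqrt{t_0}$. So for every polygon $P$ and every $t<t_0$,
$$
\Len_{r(t)}(\gamma_t,P)\leq V(t)\leq e^{t_0+4\sqrt{t_0}}\,V(0).
$$
As $t\to t_0$ the left-hand side tends to the perimeter of $P$ on $\gamma_{t_0}$. The supremum of these perimeters is $\Len(\gamma_{t_0})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{approx}]
Length is non-increasing, so we may assume $t_0\leq\frac12$. The initial curves are equicontinuous, so Lemma~\ref{finite} bounds $\Len_{t_0}(\gamma^n_0)$ independently of $n$. Now apply Theorem~\ref{length}.
\end{proof}

\begin{remark}
The sphere plays almost no role here. For curve shortening flow in a closed submanifold $M\subset\reals^k$ of any dimension, $\partial_t\gamma-\gamma_{ss}$ is a bounded vector normal to $M$. A unit chord direction $e_i$ has normal component $O(\ell_i)$ at both ends, so the sum in~\eqref{ambient} is replaced by one that is at most $\Lambda\sum m_i$, where $\Lambda=\Lambda(M)$. The same proof gives $\Len(\gamma_t)\leq e^{\Lambda t+4\sqrt t}\Len_t(\gamma_0)$ whenever $\Lambda t+2\sqrt t\leq2$. In $\reals^k$ one can take $\Lambda=0$.
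\end{remark}

\section{Convergence to the initial curve}\label{conv_sec}

From now on $J$ is a fixed Jordan curve. The inverse of $J$ extends to a continuous map $\psi$ from an open neighbourhood of $J$ to $\sphere^1$. To see this, view $\sphere^1$ as the unit circle in the plane, apply Tietze's theorem, and project radially.

\begin{lemma}\label{degree}
There is $\epsilon_0>0$ such that every closed curve $\sigma$ with $d(\sigma,J)\leq\epsilon_0$ has the following properties.
\begin{enumerate}
\item The diameter of $\sigma$ is at least $\epsilon_0$.
\item If $\sigma=\beta\circ c$, where $\beta$ is a closed curve and $c:\sphere^1\to\sphere^1$ is a covering map, then $c$ is one-to-one.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) holds if $3\epsilon_0\leq\operatorname{diam}J$. For small $\epsilon_0$ the map $\psi\circ\sigma$ is defined and, after reparametrization, is uniformly close to the identity. So it has degree $\pm1$, and the degree of $c$ divides this.
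\end{proof}

The next result is uniform over all approximations of $J$, and so it will pass to their limit.

\begin{thm}\label{close}
For each $\epsilon>0$ there is $\delta>0$ with the following property. If $\gamma$ is a solution on $[0,T)$ and $\max_u|\gamma_0(u)-J(u)|<\delta$, then $d(\gamma_t,J)\leq\epsilon$ for $0\leq t<\min\{\delta,T\}$.
\end{thm}

\begin{proof}
Choose $0<\eta<\frac14$ so that $|J(u)-J(v)|<\epsilon/2$ whenever $|u-v|\leq2\eta$. By smoothing $\psi$ we obtain an open neighbourhood $U$ of $J$ and a smooth map $\phi:U\to\sphere^1$ such that $\phi(J(u))$ is at distance less than $\eta$ from $u$, for all $u$. After shrinking $U$ we have, for some $K$,
\begin{equation}\label{phi}
|J(\phi(p))-p|<\epsilon/2\quad\text{and}\quad|\nabla^2\phi(p)|\leq K\qquad\text{for all }p\in U.
\end{equation}
Take $\delta$ so small that $K\delta\leq\eta$, that $U$ contains all points within $\delta+\sqrt{2\delta}$ of $J$, and that $\phi(p)$ is within $\eta$ of $u$ whenever $|p-J(u)|<\delta$. We work on the time interval $0\leq t<\min\{\delta,T\}$.

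First, the solution stays in $U$. Indeed, for $q\in\sphere^2$ equation~\eqref{csf} gives
$$
(\partial_t-\partial_s^2)|\gamma-q|^2=-2\gamma\cdot q\geq-2 .
$$
By the maximum principle, every $q\in\gamma_t$ lies within $\sqrt{2t}$ of $\gamma_0$.

We may therefore lift $\phi\circ\gamma$ to a real function $f(u,t)$, $u\in\reals$, with $|f(u,0)-u|\leq\eta$. It satisfies $f(u+1,t)=f(u,t)+1$, and by the chain rule
$$
|(\partial_t-\partial_s^2)f|=|\nabla^2\phi(\gamma_s,\gamma_s)|\leq K .
$$
Let $h$ solve the linear heat equation along the flow,
$$
\partial_th=h_{ss},\qquad h(u,0)=u,\qquad h(u+1,t)=h(u,t)+1 .
$$
By~\eqref{evol} we have $\partial_t(h_s)=(h_s)_{ss}+\kappa^2h_s$. So $h_s$ stays positive, and each $h(\cdot,t)$ defines a diffeomorphism of $\sphere^1$. The function $f-h$ is periodic, and the maximum principle gives $|f-h|\leq\eta+Kt\leq2\eta$. Together with~\eqref{phi} this yields
$$
|\gamma-J\circ h|\leq|\gamma-J\circ\phi\circ\gamma|+|J\circ f-J\circ h|<\epsilon .\qedhere
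$$
\end{proof}

\section{Smoothness of the limit}\label{smooth_sec}

In this section we pass to the limit in a sequence of approximating flows.

\begin{thm}\label{limit}
Let $\gamma^n$ be maximal solutions whose initial curves are smooth, embedded and converge uniformly to $J$. Then there are a subsequence and a maximal embedded solution $\gamma$ on an interval $(0,T)$ such that
\begin{enumerate}
\item for each $t\in(0,T)$, the curves $\gamma^n_t$ exist for large $n$ and converge smoothly to $\gamma_t$ after reparametrization, and
\item $d(\gamma_t,J)\to0$ as $t\to0^+$.
\end{enumerate}
\end{thm}

Let $\delta_0$ be given by Theorem~\ref{close} for $\epsilon=\epsilon_0$. After discarding finitely many terms we have
\begin{equation}\label{near}
d(\gamma^n_t,J)\leq\epsilon_0\qquad\text{for }0\leq t<\delta_0,
\end{equation}
as long as $\gamma^n_t$ exists. These curves have diameter, and hence length, at least $\epsilon_0$. By Theorem~\ref{grayson} all the $\gamma^n$ exist on $[0,\delta_0)$.

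\begin{lemma}\label{window}
Let $0<a<b\leq\delta_0$. There is an open interval $I\subset(a,b)$ on which a subsequence of the $\gamma^n$, suitably reparametrized, converges smoothly to a solution $\sigma$.
\end{lemma}

\begin{proof}
Below, $C$ denotes various constants independent of $n$. Let $E=\int\kappa^2\ds$ and $D=\int\kappa_s^2\ds$, computed on $\gamma^n_t$. Since $\kappa^2$ equals its mean value somewhere,
\begin{equation}\label{sobolev}
\max\kappa^2\leq E/\epsilon_0+2\sqrt{ED}.
\end{equation}
Hence $\int\kappa^4\ds\leq E^2/\epsilon_0+E^3+D$, and~\eqref{evol} gives
\begin{equation}\label{energy}
E'=-2D+\int\kappa^4\ds+2E\leq-D+C(1+E)^3 .
\end{equation}

By Corollary~\ref{approx}, $\int_a^bE\,\mathrm{d}t\leq\Len(\gamma^n_a)\leq C$. So $E\leq C$ at some time $t_n\in[a,\frac{a+b}2]$. By~\eqref{energy} there is $0<\theta<\frac{b-a}{4}$, independent of $n$, such that $E\leq C$ on $[t_n,t_n+\theta]$ and $\int_{t_n}^{t_n+\theta}D\,\mathrm{d}t\leq C$. Then~\eqref{sobolev} gives $\max|\kappa|\leq C$ at some time $t_n'\in[t_n,t_n+\theta]$. The maximum principle for~\eqref{evol} keeps $|\kappa|\leq C$ for a further time independent of $n$.

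Pass to a subsequence along which $t_n'$ converges. By (F2), all derivatives of the curvature are uniformly bounded on a fixed open interval $I\subset(a,b)$. Parametrize each $\gamma^n$ so that it has constant speed at one chosen time in $I$. The lengths lie between $\epsilon_0$ and $C$. So by~\eqref{evol} the speeds are bounded below on $\sphere^1\times I$, and all derivatives of $\gamma^n$ are bounded there. The Arzel\`a--Ascoli Theorem completes the proof.
\end{proof}

\begin{lemma}\label{embedded}
The curves $\sigma_t$, $t\in I$, are embedded.
\end{lemma}

\begin{proof}
Suppose that two branches of $\sigma_{t_1}$ meet at a point. They are tangent there, since a transverse crossing would persist in the embedded curves $\gamma^n_{t_1}$. In local coordinates, and for $t$ near $t_1$, the two branches of $\sigma_t$ are therefore graphs over a common interval. So are the corresponding branches of $\gamma^n_t$ for large $n$. The latter are disjoint, hence ordered, and so the branches of $\sigma_t$ are weakly ordered. The difference of the two graph functions thus has one sign, solves a linear parabolic equation, and vanishes at an interior point at time $t_1$. By the strong maximum principle it vanishes identically at time $t_1$.

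We have shown that two branches of $\sigma_{t_1}$ coincide near any point where they meet. The image of $\sigma_{t_1}$ is therefore a smooth embedded circle, and $\sigma_{t_1}$ is a covering map onto it. By~\eqref{near} and Lemma~\ref{degree}, this covering is one-to-one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Apply the two lemmas successively to the intervals $(\frac{\delta_0}{j+1},\frac{\delta_0}{j})$ and take a diagonal subsequence. We obtain times $t_j\downarrow0$ such that, for each $j$, the curves $\gamma^n_{t_j}$ converge smoothly after reparametrization to an embedded curve. Let $\sigma^j$ be the maximal solution on $[t_j,T_j)$ that starts from this curve.

By (F3), $\gamma^n_t$ converges smoothly to $\sigma^j_t$, after reparametrization, for \emph{every} $t\in[t_j,T_j)$. In particular $\sigma^j$ inherits the bound~\eqref{near}, so $T_j\geq\delta_0$ by Theorem~\ref{grayson}. The embedded curves $\sigma^{j+1}_{t_j}$ and $\sigma^j_{t_j}$ are limits of the same sequence. Hence, after a reparametrization independent of time, $\sigma^{j+1}$ extends $\sigma^j$. Together the $\sigma^j$ form a maximal embedded solution $\gamma$ on an interval $(0,T)$, and it satisfies~(1).

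Given $\epsilon>0$, take $\delta$ from Theorem~\ref{close}. For $t<\min\{\delta,T\}$ we have $d(\gamma^n_t,J)\leq\epsilon$ for large $n$, and so $d(\gamma_t,J)\leq\epsilon$. This is~(2).
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{main}]
Let $\Omega^+$ and $\Omega^-$ be the components of $\sphere^2\setminus J$. By the theorems of Riemann and Carath\'eodory~\cite[Chapter 2]{P}, there are conformal maps $F^\pm$ from the unit disk onto $\Omega^\pm$ that extend to homeomorphisms of the closures. The disks
$$
\Omega^{\pm,n}=F^\pm\bigl(\{|z|<1-\tfrac1n\}\bigr),\qquad n\geq2,
$$
exhaust $\Omega^\pm$. Their boundaries are smooth, embedded, and converge uniformly to a reparametrization of $J$. For each sign, Theorem~\ref{limit} gives a maximal solution $\gamma^\pm$ on $(0,T^\pm)$ with $d(\gamma^\pm_t,J)\to0$ as $t\to0^+$.
\end{proof}

\section{Uniqueness}\label{unique_sec}

It remains to compare the solutions $\gamma^+$ and $\gamma^-$ with each other and with an arbitrary solution. We keep only the subsequences used to construct them. Let $\Omega^{\pm,n}_t$ be the disk obtained from $\Omega^{\pm,n}$ by letting its boundary flow for time $t$. By (F1) these disks increase with $n$, and disks of opposite signs are disjoint. For $0<t<T^\pm$ their boundaries converge smoothly to the embedded curve $\gamma^\pm_t$. It follows that
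$$
\Omega^\pm_t=\bigcup_n\Omega^{\pm,n}_t,
$$
where the union is over all large $n$, is one of the two components of $\sphere^2\setminus\gamma^\pm_t$. Passing to the limit in~\eqref{area} gives
\begin{equation}\label{arealimit}
\mu(\Omega^\pm_t)-2\pi=\bigl(\mu(\Omega^\pm)-2\pi\bigr)e^t .
\end{equation}
The area $\mu(\Omega^\pm_t)$ lies in $(0,4\pi)$, and by Theorem~\ref{grayson} it tends to $0$ or $4\pi$ if $T^\pm$ is finite. Therefore
\begin{equation}\label{time}
T^\pm=\log\frac{2\pi}{|\mu(\Omega^\pm)-2\pi|}\in(0,\infty].
\end{equation}

\begin{proof}[Proof of (1) and (2) in Theorem~\ref{main}]
Suppose that $\mu(J)=0$, so that $\mu(\Omega^+)+\mu(\Omega^-)=4\pi$. By~\eqref{time} the times $T^\pm$ have a common value $T$, and $T=\infty$ exactly when both areas equal $2\pi$. Thus (2) will follow from (1).

By~\eqref{arealimit}, the disjoint smooth disks $\Omega^+_t$ and $\Omega^-_t$ have total area $4\pi$ for $0<t<T$. So they are the two sides of the curve $\gamma_t:=\gamma^+_t$.

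Let $\sigma$ be any solution on $(0,T')$, not assumed to be embedded, with $d(\sigma_t,J)\to0$ as $t\to0^+$. The closure of each $\Omega^{\pm,n}$ is disjoint from $J$. Hence $\sigma_t$ is disjoint from the closure of $\Omega^{\pm,n}_t$ for small $t$, and by (F1) this remains true while both flows exist. For $0<t<\min\{T,T'\}$ we conclude that
$$
\sigma_t\subset\sphere^2\setminus(\Omega^+_t\cup\Omega^-_t)=\gamma_t .
$$
We can therefore write $\sigma(u,t)=\gamma(c(u,t),t)$, where $c$ is smooth and each $c(\cdot,t)$ is a local diffeomorphism of $\sphere^1$, hence a covering map. Both flows move in the normal direction, so differentiating in $t$ gives $\partial_tc=0$. Lemma~\ref{degree}, applied at a small time, shows that $c$ is a diffeomorphism.

Thus $\sigma$ is a reparametrization of $\gamma$ on their common interval. If $\sigma$ is also maximal, then $T'=T$.
\end{proof}

\begin{remark}
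For any Jordan curve and $0<t<\min\{T^+,T^-\}$, the set $\sphere^2\setminus(\Omega^+_t\cup\Omega^-_t)$ is the level-set flow of $J$, in the description by nested annuli given in~\cite[\S10.1]{L2}. By~\eqref{arealimit} its area is $e^t\mu(J)$. If $\mu(J)>0$ then $\gamma^+$ and $\gamma^-$ are different solutions, so the hypothesis in Theorem~\ref{main}(1) cannot be dropped.
\end{remark}

\end{document}
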